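\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Cf}{\mathcal{C}_f}
\newcommand{\fa}{\mathbf{c}_f}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\rop}{\rho^{\mathrm{op}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem*{mainthm}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Simultaneous Kostant convexity for affine buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kostant's convexity theorem for a thick affine building describes the image of a sphere under one retraction from infinity. We determine the joint image under the retractions from two opposite chambers. It consists of the lattice points in a union, indexed by the Weyl group, of products of two convex polytopes. The result holds in all types, and no group action is assumed. For three retractions the answer depends on the building. Over $\C((t))$ we compute it for any number of retractions in general position, in terms of products of Schubert classes.
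\end{abstract}

\maketitle

\section{Introduction}

By Kostant's theorem \cite{Kostant}, the Iwasawa projection maps a $K$-orbit in a symmetric space $G/K$ onto the convex hull of a Weyl group orbit. Hitzelberger transferred this to affine buildings. Let $X$ be a thick affine building, $A$ an apartment with origin $0$, $W$ the spherical Weyl group and $Q$ the translation lattice of the affine Weyl group. Let $r$ be the retraction onto $A$ centered at the fundamental alcove $\fa$. Let $\rho$ be the retraction centered at $\partial(-\Cf)$, where $\Cf$ is the fundamental Weyl chamber.

\begin{thm*}[\cite{Hitz}]
For every special vertex $x$ of $A$,
$$\rho(r^{-1}(W.x))=\conv(W.x)\cap(x+Q).$$
\end{thm*}

Parkinson and Ram \cite{PR} gave a combinatorial proof, and non-discrete buildings are studied in \cite{Hitz2}. Images under the more general chimney retractions are described by folded galleries in \cite{MST}. The image of a single fiber of $r$ is related to the weights of a Demazure module \cite{Schwer}. Outside type $E$, Besson, Jeralds and Kiers \cite{BJK} showed that these weights are the lattice points of a polytope.

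All these results concern one retraction from infinity at a time. We ask which values several such retractions can take at the same point.

\subsection*{The main result}
Let $\rop$ be the retraction onto $A$ centered at $\partial\Cf$. For a special vertex $x\in\Cf$ and $w\in W$ put
\begin{align*}
A^{\le w}(x)&=\conv\{ux: u\le w\}\cap(x+Q),\\
A^{\ge w}(x)&=\conv\{ux: u\ge w\}\cap(x+Q),
\end{align*}
where $\le$ is the Bruhat order and $\conv$ is the Euclidean convex hull.

\begin{mainthm}
For every thick affine building and every special vertex $x\in\Cf$,
$$\big\{(\rho(z),\rop(z)) : z\in r^{-1}(W.x)\big\}=\bigcup_{w\in W}A^{\le w}(x)\times A^{\ge w}(x).$$
\end{mainthm}

Projection to the first coordinate gives the theorem of \cite{Hitz}. The shape of the right hand side recalls van der Kallen's filtration of the coordinate ring of a Borel subgroup \cite{vdK,BP}, which we do not use.

The proof rests on three propositions. Proposition~\ref{propA} computes the image of each fiber of $r$ under $\rho$. Outside type $E$ it can be deduced from the results quoted above. Its arithmetic input is listed as open in types $E_7$ and $E_8$ in \cite{BJK2}, so we include a proof for simply laced root systems. Proposition~\ref{propB} says that $\rho$ and $\rop$ are independent on each fiber of $r$ if $X$ has enough automorphisms. By Tits' classification this covers dimension at least three. Proposition~\ref{propC} treats dimension two, where there may be no automorphisms at all. There we construct the required points directly.

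Two natural strengthenings are false. The joint image under three retractions onto $A$ is not determined by the root system (Example~\ref{three}). Replacing the sphere $r^{-1}(W.x)$ by the corresponding ball does not make the joint image under $\rho$ and $\rop$ convex (Example~\ref{ball}).

\subsection*{An application}
For a group with an affine and a split spherical $BN$-pair, the main result decides when a triple intersection
$$KtK\cap Ut'K\cap U^{\mathrm{op}}t''K$$
is non-empty. Over $\C((t))$ we go further. Theorem~\ref{generic} gives the criterion for any number of Iwasawa decompositions in general position: the joint image is the union of the products $A^{\le w_1}(x)\times\dots\times A^{\le w_n}(x)$ for which the Schubert classes of $w_1,\dots,w_n$ have non-zero product.

\subsection*{Organization of the paper}
Section~\ref{prelim} collects the tools. In Section~\ref{secmain} the main result is derived from the three propositions, and the first two are proved. The third occupies Section~\ref{sectwo}. Section~\ref{secappl} deals with groups.

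\section{Preliminaries, definitions and notation}\label{prelim}

\subsection*{Alcoves and Weyl chambers}
General references are \cite{Parreau,Ronan,Weiss}. As in \cite{Hitz}, the building $X$ is simplicial and irreducible; for a product, the main result follows factor by factor. We use the complete apartment system.

We identify $A$ with the span $V$ of a reduced root system $R$. The walls are the hyperplanes $\langle\,\cdot\,,\alpha^\vee\rangle=k$ with $\alpha\in R$ and $k\in\Z$, and $Q=\Z R$. The simple roots are $\alpha_i$, the simple reflections are $s_i$, and $w_0$ is the longest element. The special vertices form the lattice spanned by the $\omega_i$, where $\langle\omega_i,\alpha_j^\vee\rangle=\delta_{ij}$. The letter $\lambda$ always denotes a special vertex $\sum\lambda_i\omega_i$ in $\Cf$. We let $\N$ contain $0$.

A \emph{chart} is an isometry of $V$ onto an apartment which preserves the system of walls and the types at infinity. Let $p$ be a special vertex of $X$. The alcoves at $p$ form a thick spherical building, the link of $p$. We write $\delta$ for the Weyl distance, both in links and at infinity, so that $\delta(u\fa,v\fa)=u^{-1}v$.

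For a chamber $\eta$ at infinity, let $[p,\eta)$ be the Weyl chamber with vertex $p$ representing $\eta$. Its alcove at $p$ is the \emph{germ} $\eta_p$. Its point corresponding to $\lambda\in\Cf$ is denoted by $\eta(p,\lambda)$. As $\eta$ varies, these points form the \emph{sphere} $S(p,\lambda)$. In particular $r^{-1}(W.x)=S(0,x)$.

The map $\eta\mapsto\eta_p$ is a type preserving morphism which maps each panel onto a panel. Two Weyl chambers at $p$ with opposite germs lie in a common apartment.

For an alcove $\sigma$ at $0$ we have
\begin{equation}\label{bruhat}
\delta(\fa,\sigma)=w\ \text{ and }\ \delta(-\fa,\sigma)=w_0v\quad\Longrightarrow\quad v\le w .
\end{equation}
Indeed, retracting a minimal gallery from $\fa$ to $\sigma$ onto $A$, with center $-\fa$, exhibits $v$ as a subword of a reduced word for $w$.

\subsection*{Retractions and panel trees}
Let $\xi$ be a chamber at infinity. Choose a chart sending $\partial(-\Cf)$ to $\xi$, and let $\rho_\xi:X\to V$ be the retraction centered at $\xi$, read in this chart. The vector
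$$h_\xi(p,z)=\rho_\xi(z)-\rho_\xi(p)$$
does not depend on the chart. Thus $\rho=h_{\partial(-\Cf)}(0,\cdot)$ and $\rop=w_0h_{\partial\Cf}(0,\cdot)$.

Suppose $\delta(\xi,\eta)=\delta(\xi_p,\eta_p)$. Then a minimal gallery from $\xi$ to $\eta$ extends to a minimal gallery whose last chamber has its germ opposite $\xi_p$. So $[p,\xi)$ and $[p,\eta)$ lie in one apartment. Therefore
\begin{equation}\label{flat}
\delta(\xi,\eta)=\delta(\xi_p,\eta_p)=w_0v\quad\Longrightarrow\quad h_\xi(p,\eta(p,\lambda))=v\lambda .
\end{equation}

Consider the panel of $\xi$ which, in the chart above, lies in the wall $\alpha_i^\vee=0$. Let $\mathcal P_i(\xi)$ be the set of chambers containing it. We recall the \emph{panel tree} $T$ of this panel; see \cite[Chapter 10]{Ronan} and \cite{Weiss}. It is a thick tree with set of ends $\mathcal P_i(\xi)$. It comes with a projection $X\to T$, $z\mapsto\bar z$, sending special vertices to vertices. Two rays starting at $\bar p$ share an edge if and only if their ends have the same germ at $p$.

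For $\zeta\in\mathcal P_i(\xi)$ the class of $h_\zeta(p,z)$ modulo $\R\alpha_i$ is independent of $\zeta$, and $\langle h_\zeta(p,z),\alpha_i^\vee\rangle$ is the Busemann cocycle of $\zeta$ on $T$. In other words, for special vertices $p$ and $z$,
\begin{equation}\label{tree}
h_\zeta(p,z)=\mu-t(\zeta)\,\alpha_i .
\end{equation}
Here $\mu$ is independent of $\zeta$, the number $\langle\mu,\alpha_i^\vee\rangle$ is the length of $[\bar p,\bar z]$, and $t(\zeta)$ is the length of $[\bar p,\bar z]\cap[\bar p,\zeta)$. So the values $h_\zeta(p,z)$ fill the root string from $\mu$ to $s_i\mu$.

\begin{lemma}\label{upper}
If $z=\eta(p,\lambda)$ and $\delta(\xi_p,\eta_p)=w_0w$, then $h_\xi(p,z)\in A^{\le w}(\lambda)$.
\end{lemma}

\begin{proof}
For $w=1$ this is \eqref{flat}. Otherwise choose $i$ with $s_iw<w$. Every $\zeta\in\mathcal P_i(\xi)$ with $\zeta_p\ne\xi_p$ has $\delta(\zeta_p,\eta_p)=w_0s_iw$. By thickness, one such $\zeta$ has $t(\zeta)=0$. By induction the point $\mu$ in \eqref{tree} lies in $A^{\le s_iw}(\lambda)$. The polytope $\conv\{u\lambda:u\le w\}$ is $s_i$-stable, so it contains the whole string.
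\end{proof}

The next lemma allows us to prescribe only the lowest point of a string.

\begin{lemma}\label{string}
Let $\mu_0\in\conv(W.\lambda)\cap(\lambda+Q)$ with $\mu_0-\alpha_i\notin\conv(W.\lambda)$. Let $t$ be an integer with $0\le t\le-\langle\mu_0,\alpha_i^\vee\rangle$. Choose $\zeta\in\mathcal P_i(\xi)$ such that $[\bar p,\zeta)\cap[\bar p,\xi)$ has length $t$. Then every $z\in S(p,\lambda)$ with $h_\zeta(p,z)=\mu_0$ satisfies $h_\xi(p,z)=s_i\mu_0-t\alpha_i$.
\end{lemma}

\begin{proof}
By Lemma~\ref{upper}, $\mu_0$ is the lowest point of the string \eqref{tree}. Hence $\mu=s_i\mu_0$, the point $\bar z$ lies on $[\bar p,\zeta)$, and $t(\xi)=t$.
\end{proof}

\subsection*{Positively folded galleries}
A \emph{charted alcove} is the restriction of a chart $\phi$ to an alcove $e$ of $V$. Its \emph{$\xi$-direction} is the element $u\in W$ with $h_\xi(\phi(y),\phi(y'))=u(y'-y)$ for $y,y'\in e$.

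Let $e'$ be adjacent to $e$, across a wall of the root $\gamma$, with $\gamma^\vee$ increasing from $e$ to $e'$. Every alcove other than $\phi(e)$ which contains $\phi(e\cap e')$ defines a charted alcove on $e'$. We call it a \emph{continuation}. The projection of $\xi$ to this panel is $\phi(e)$ exactly when $u\gamma>0$. This gives the usual folding rule \cite{GL,Hitz}:
\begin{itemize}
\item If $u\gamma>0$, all continuations have $\xi$-direction $u$.
\item If $u\gamma<0$, exactly one has $\xi$-direction $u$, and all others have $\xi$-direction $us_\gamma$. By thickness both cases occur.
\end{itemize}
Successive continuations along a minimal gallery of $V$ lie in a single chart. So $\rho(r^{-1}(y))$ is determined by $y$ and the root system, and does not depend on the choice of $A$.

\subsection*{A character formula}
Let $V_\lambda^u$ be the Demazure module generated by an extremal vector of weight $u\lambda$, for the complex Lie algebra with root system $R$.

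\begin{thm}[{\cite[Theorem 1.1]{BJK}}]\label{BJKthm}
If $R$ is not of type $E$, the set of weights of $V_\lambda^u$ is $A^{\le u}(\lambda)$.
\end{thm}

Let $e_0,\dots,e_n$ be a minimal gallery from $-\fa$ to $\lambda-\fa$. Let $r_j$ be the reflection exchanging $e_{j-1}$ and $e_j$, and let $\gamma_j$ be its positive root. The $j$-th step increases $\gamma_j^\vee$, and each positive root $\gamma$ occurs $\langle\lambda,\gamma^\vee\rangle$ times.

Given $u\in W$ and $J=\{j_1<\dots<j_s\}\subset\{1,\dots,n\}$, define \emph{directions} by $u_0=u$, by $u_j=u_{j-1}s_{\gamma_j}$ for $j\in J$, and by $u_j=u_{j-1}$ otherwise. We call $J$ an \emph{LS-folding from $u$} if $\ell(u_j)=\ell(u_{j-1})-1$ for all $j\in J$. Its \emph{endpoint} is $u\,r_{j_1}\cdots r_{j_s}(\lambda)$.

\begin{thm}[{\cite[Section 6]{LP}}]\label{LPthm}
For any such gallery, the weights of $V_\lambda^u$, counted with multiplicity, are the endpoints of the LS-foldings from $u$.
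\end{thm}

The galleries in \cite{LP} are the negatives of ours.

\subsection*{Sums of inversions}
Sets of roots of the following kind correspond to torsion pairs over preprojective algebras; compare \cite{BKT}. We prove the part of this correspondence that we need.

\begin{lemma}\label{normal}
Let $N$ be the intersection of two positive systems of $R$. Then $\N N=Q\cap\R_{\ge0}N$.
\end{lemma}

\begin{proof}
We may assume $N=R^+\cap vR^-$. Let $\nu\in Q\cap\R_{\ge0}N$.

Suppose first that $R$ is not simply laced. Since $s_\beta v<v$ for $\beta\in N$, we have $v\lambda+\nu\in A^{\le v}(\lambda)$ when all $\lambda_i$ are large. By Theorem~\ref{BJKthm} this is a weight of $V_\lambda^v$. The positive root vectors outside $N$ annihilate the extremal vector. The Poincar\'e--Birkhoff--Witt theorem therefore gives $\nu\in\N N$.

Now let $R$ be simply laced, with $(\alpha,\alpha)=2$ for all roots. Choose a linear form $\theta$, non-zero on all roots, with $N=\{\beta\in R^+:\theta(\beta)>0\}$. We consider finite dimensional modules over the complex preprojective algebra of $R$. We apply $\theta$ and $(\cdot,\cdot)$ to their dimension vectors $[M]\in\N R^+$. By \cite[Lemma 1]{CB},
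\begin{equation}\label{CBf}
(M,M')=\dim\mathrm{Hom}(M,M')+\dim\mathrm{Hom}(M',M)-\dim\mathrm{Ext}^1(M,M').
\end{equation}
Let $\mathcal F$ be the class of modules all of whose non-zero submodules have $\theta>0$. It is closed under submodules and direct sums.

\emph{Step 1: the dimension vectors of $\mathcal F$ are the elements of $\N N$.}
Let $0\ne M\in\mathcal F$. If $M$ has a non-zero, non-invertible endomorphism $f$, then $[M]=[\ker f]+[\mathrm{im}\,f]$ and we use induction. Otherwise $(M,M)\le2$ by \eqref{CBf}. Then $[M]$ is a root, and it lies in $N$.

Conversely let $\beta\in N$. For a module $M$, let $\tau M$ be the largest among the submodules minimizing $\theta$. It exists because a sum of two minimizers is a minimizer, and $M/\tau M\in\mathcal F$. Among the modules with $[M]=\beta$, choose one with $\theta(\tau M)$ maximal and then with $\dim\tau M$ minimal. Put $F=M/\tau M$. It is non-zero since $\theta(\tau M)\le0<\theta(\beta)$.

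Suppose $\tau M\neq0$. Then $(\beta,\beta)=2$ forces $(\tau M,F)<0$. So there is a non-split sequence $0\to F\to M'\to\tau M\to0$. We have
$$\theta(\tau M')\ge\theta(\tau M'\cap F)+\theta(\tau M).$$
The choice of $M$ now gives $\tau M'\cap F=0$ and $\dim\tau M'\ge\dim\tau M$. Thus $\tau M'$ splits the sequence, a contradiction. Hence $M\in\mathcal F$.

\emph{Step 2: if $\alpha$ is simple, $k\geq 1$ and $b,\,b+k\alpha\in\N N$, then $b+j\alpha\in\N N$ for $0\le j\le k$.}
Choose $L\in\mathcal F$ with submodules $M$ and $M'$ of dimension vectors $b+k\alpha$ and $b$, such that $D=M\cap M'$ has the largest possible dimension. Put $E=M/D$ and $E'=M'/D$. Then $E\oplus E'\subset L/D$.

If $f:E\to E'$ were a non-zero homomorphism, we could replace $M$ by the preimage of $\ker f\oplus\mathrm{im}\,f$. This keeps the dimension vector and enlarges $D$. So $\mathrm{Hom}(E,E')=0$, and likewise $\mathrm{Hom}(E',E)=0$. Hence $(E,E')\le0$. From $0<(E,E)=(E,E')+k(E,\alpha)$ we get $(E,\alpha)>0$.

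By \eqref{CBf} the simple module $S_\alpha$ is a quotient or a submodule of $E$. In the first case $M$ has a submodule of dimension vector $b+(k-1)\alpha$. In the second the preimage of $S_\alpha\oplus E'$ has dimension vector $b+\alpha$. Step 1 and induction on $k$ prove the claim.

\emph{Step 3.} We use descending induction on $|N|$. The case $N=R^+$ is clear. Otherwise choose a simple root $\alpha\notin N$ and put
$$N_1=N\cup\{-\alpha\},\qquad N_2=R^+\cap(\N N+\N\alpha).$$
The set $N_1$ is the intersection of $s_\alpha R^+$ with $\{\theta>0\}$. The set $N_2$ is closed under sums which are roots. By \cite{Papi} it is an intersection of two positive systems, provided that $\gamma=\gamma_1+\gamma_2\in N_2$ with $\gamma_1,\gamma_2\in R^+$ implies $\gamma_1\in N_2$ or $\gamma_2\in N_2$.

To check this, write $\gamma$ as a sum of $k$ elements of $N\cup\{\alpha\}$. The case $k=1$ is clear. If $k>1$, some summand $\beta$ has $(\gamma,\beta)>0$, so $\gamma-\beta$ is a root. We may assume $(\gamma_1,\beta)>0$ and $\gamma_1\ne\beta$. If $\gamma_1-\beta\in R^+$, apply induction to $\gamma-\beta=(\gamma_1-\beta)+\gamma_2$. If $\beta-\gamma_1\in R^+$, then $\gamma_1$ or $\beta-\gamma_1$ lies in $N$. In the latter case $\gamma_2=(\gamma-\beta)+(\beta-\gamma_1)\in N_2$.

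Both $N_1$ and $N_2$ are larger than $N$, so $\nu\in\N N_1\cap\N N_2$. Thus $\nu+k\alpha$ and $\nu-k'\alpha$ lie in $\N N$ for some $k,k'\ge0$. By Step 2, so does $\nu$.
\end{proof}

\section{The main result}\label{secmain}

\begin{thm}\label{main}
For every thick affine building and every special vertex $x\in\Cf$,
$$\big\{(\rho(z),\rop(z)) : z\in r^{-1}(W.x)\big\}=\bigcup_{w\in W}A^{\le w}(x)\times A^{\ge w}(x).$$
\end{thm}

We deduce the theorem from the following three statements.

\begin{prop}\label{propA}
For all $w\in W$,
$$\rho(r^{-1}(wx))=A^{\le w}(x)\qquad\text{and}\qquad\rop(r^{-1}(wx))\subset A^{\ge w}(x).$$
\end{prop}

\begin{prop}\label{propB}
Assume that the type preserving automorphisms of $X$ act strongly transitively. If $r(z_1)=r(z_2)$, then there is a point $z$ with $r(z)=r(z_1)$, $\rho(z)=\rho(z_1)$ and $\rop(z)=\rop(z_2)$.
\end{prop}

\begin{prop}\label{propC}
Let $\dim X=2$ and $w\neq1,w_0$. Then every element of $A^{\le w}(x)\times A^{\ge w}(x)$ equals $(\rho(z),\rop(z))$ for some $z\in r^{-1}(W.x)$.
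\end{prop}

\begin{proof}[Proof of \ref{main}]
Proposition~\ref{propA} gives the inclusion from left to right. Let $\mu\in A^{\le w}(x)$ and $\nu\in A^{\ge w}(x)$. Composing the chart of $A$ with $w_0$ exchanges the two retractions, and replaces $(w,\mu,\nu)$ by $(w_0w,w_0\nu,w_0\mu)$. We refer to this as \emph{symmetry}.

If $w=w_0$, then $A^{\ge w}(x)$ is a single point and Proposition~\ref{propA} provides $z$. The case $w=1$ follows by symmetry. This settles dimension one. Together with Proposition~\ref{propC} it settles dimension two.

If $\dim X\ge3$, then $X$ is a Bruhat--Tits building and satisfies the hypothesis of Proposition~\ref{propB}; see \cite{Tits,Weiss}. By symmetry, Proposition~\ref{propA} gives a point $z_2=\eta(0,x)$ with $\rop(z_2)=\nu$ and $\delta(-\fa,\eta_0)=w_0w$. By \eqref{bruhat} we have $r(z_2)=w'x$ for some $w'\ge w$. Since $\mu\in A^{\le w'}(x)$, there is a point $z_1\in r^{-1}(w'x)$ with $\rho(z_1)=\mu$. Now apply Proposition~\ref{propB}.
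\end{proof}

\begin{proof}[Proof of \ref{propB}]
The argument is a geometric form of the Iwahori factorization. Let $\kappa$ be a special vertex deep in $\Cf$, and put $a=-\kappa-\fa$ and $b=\kappa+\fa$. Then $\fa$ lies on a minimal gallery from $a$ to $b$.

The retractions $r_a$ and $r_b$ onto $A$ centered at these alcoves map the fiber of $r$ through $z_1$ into a ball around $0$ which does not depend on $\kappa$. For $\kappa$ deep enough, no wall meeting this ball separates $a$ from $\partial(-\Cf)$, or $b$ from $\partial\Cf$. Then $\rho=r_a$ and $\rop=r_b$ on the fiber.

Choose a type preserving automorphism $g$ fixing $\fa$ with $gz_1=z_2$. The pairs $(a,g^{-1}b)$ and $(a,b)$ are joined through $\fa$ by galleries of the same reduced type. So some type preserving automorphism $f$ maps the first pair to the second, and it fixes $\fa$. Put $z=fz_1=fg^{-1}z_2$. Since $f$ fixes $\fa$ and $a$, and $fg^{-1}$ fixes $b$, this point is as required.
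\end{proof}

\begin{proof}[Proof of \ref{propA}]
A point of $r^{-1}(wx)$ has the form $\eta(0,x)$ with $\delta(\fa,\eta_0)=w$. Both inclusions from left to right follow from Lemma~\ref{upper} and \eqref{bruhat}. For the converse write $\Sigma(y)=\rho(r^{-1}(y))$. We first show:

\smallskip
$(*)$ \emph{If $y$ is special, $\langle y,\alpha_i^\vee\rangle\ge0$ and $\mu\in\Sigma(y)$, then $\Sigma(s_iy)$ contains the root string from $\mu$ to $s_i\mu$.}
\smallskip

Let $r(z)=y$ and $\rho(z)=\mu$. By \eqref{tree}, any point of the string equals $h_\zeta(0,z)$ for some $\zeta\in\mathcal P_i(\partial(-\Cf))$. By thickness there is an alcove $c\ne\fa$ which is $s_i$-adjacent to $\fa$ and opposite $\zeta_0$. Choose a chart sending $\fa$ to $c$ and $\partial(-\Cf)$ to $\zeta$. With this chart in place of $A$, the retractions $r$ and $\rho$ map $z$ to $s_iy$ and $h_\zeta(0,z)$. As $\Sigma$ does not depend on the apartment, $(*)$ follows.

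Put $P^v=\conv\{ux:u\le v\}$. Let $\mu\in A^{\le w}(x)$, and choose $v\le w$ minimal with $\mu\in P^v$. Take a reduced word $v=s_{i_1}\cdots s_{i_\ell}$ which is a subword of a reduced word for $w$. For $n\in\R_{\ge0}^\ell$ define
$$\mu_\ell=x,\qquad\mu_{j-1}=s_{i_j}\mu_j+n_j\alpha_{i_j}.$$
Then $\mu_0=vx+\sum n_j\beta_j$, where the roots $\beta_j=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}$ make up $R^+\cap vR^-$. Call $n$ \emph{admissible} if $n_j\le\langle\mu_j,\alpha_{i_j}^\vee\rangle$ for all $j$. In this case $\mu_{j-1}$ lies between $\mu_j$ and $s_{i_j}\mu_j$.

Every point of $P^v$ equals $\mu_0$ for some admissible $n$; compare \cite[Section 4]{BJK}. Indeed, a line in direction $\alpha_{i_1}$ meets $P^v$ in an $s_{i_1}$-stable segment. The highest point of this segment is a convex combination of points $ux$ with $u\le v$ and $s_{i_1}u>u$. So it lies in $P^{s_{i_1}v}$, and induction applies.

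Hence there is an admissible $n'$ with $\mu_0=\mu$. By Lemma~\ref{normal} there is also some $n''\in\N^\ell$ with $\mu_0=\mu$. Suppose $n''$ is not admissible. Then the segment $[n',n'']$ contains an admissible point at which one of the inequalities is an equality, so that $\mu_{j-1}=\mu_j$ for some $j$. This puts $\mu$ in $P^{v'}$, where $v'<v$ is the Demazure product of the word with the $j$-th letter omitted. That contradicts minimality.

So $n''$ is admissible. Starting from $x\in\Sigma(x)$, apply $(*)$ along the reduced word of $w$ from right to left. At the letters of the subword pass from $\mu_j$ to $\mu_{j-1}$, and at the other letters keep the current point. This gives $\mu\in\Sigma(wx)$.
\end{proof}

We end this section with the two examples announced in the introduction.

\begin{ex}\label{three}
Let $X$ be of type $\widetilde A_2$ and let $x$ be regular. Let $\xi_1,\xi_2,\xi_3$ be three chambers of $\partial A$ which are permuted by the rotation of order three. For $z=\eta(0,x)$, the segment $[0,z]$ retracts to a path of length $|x|$. Hence $h_{\xi_i}(0,z)=x$ if and only if $\eta_0$ is opposite the germ of $\xi_i$.

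The link of $0$ is a projective plane, and $A$ gives a triangle in it. So the triple $(x,x,x)$ is attained if and only if some point off the sides of this triangle lies on a line missing its vertices. This holds in every plane of order at least $3$ and fails in the plane of order $2$.
\end{ex}

\begin{ex}\label{ball}
Let $\mathcal B$ be the ball $r^{-1}(\conv(W.x)\cap(x+Q))$. We show that $(\rho,\rop)(\mathcal B)$ can contain two points but not their midpoint, although the midpoint lies in $(x+Q)^2$.

Let $R$ be of type $A_{17}$, and view the positive root $\varepsilon_i-\varepsilon_j$ as an arrow $i\to j$. Divide the $18$ indices into three consecutive blocks of six. Give the indices of a block the heights $(c,a,b,b,c,a)$, where $(a,b,c)$ is $(0,1,2)$, $(0,2,4)$ and $(2,3,4)$ in turn. Let $\Delta\in Q$ equal $(1,1,-1,1,-1,-1)$ on each block.

For a decomposition of $\Delta$ into positive roots and $1\le k\le4$, let $n_k$ count the arrows from height $<k$ to height $\ge k$. In each block the arrows form three paths from $\{1,2,4\}$ to $\{3,5,6\}$. Either the path to $3$ starts at $2$, or the path to $5$ starts at $2$ or $4$. So the block contributes to all $n_k$ with $a<k\le b$, or to all $n_k$ with $b<k\le c$. It follows that some $n_k$ is at least $2$.

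Using the arrows $2\to3$, $4\to6$, $1\to5$ in each block gives $n=(2,1,1,0)$. Using $1\to3$, $4\to5$, $2\to6$ gives $n=(0,1,1,2)$.

Choose $y\in Q$ whose coordinates are far apart and are larger at larger heights. Let $x$ be the dominant element of $W.y$. Let $f_k$ be the sum of the coordinates of height $\ge k$. On $\conv(W.x)$ it is maximal at $y$. For a decomposition of $\Delta$, let $s$ be the sum of its roots $\beta$ with $\langle y,\beta^\vee\rangle<0$. Then $f_k(s)=-n_k$. By Theorem~\ref{main} and Lemma~\ref{normal}, for $\mu\in Q$ near $y$ the pair $(\mu,\mu-\Delta)$ is attained on $\mathcal B$ if and only if $\mu-s\in\conv(W.x)$ for some decomposition.

Let $s',s''$ belong to the two decompositions above. Expand $s'+s''$ in the simple roots of the Weyl chamber of $y$, and let $\gamma$ be the sum of the simple roots with odd coefficient. Since $f_k(s'+s'')=-2$, we have $f_k(\gamma)=0$. The pairs with $\mu=y+s'$ and $\mu=y-\gamma+s''$ are attained. Their midpoint has $\mu\in Q$ and $f_k(\mu)=f_k(y)-1$. It is not attained, since that would require $n_k\le1$ for all $k$.
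\end{ex}

\section{Buildings of dimension two}\label{sectwo}

In this section $W$ is dihedral of order $2m$, with $m\in\{3,4,6\}$. An element other than $1$ and $w_0$ has a unique reduced word. Saying that an element \emph{ends in} $s_i$ includes that it differs from $1$ and $w_0$. A pair $(u,w)$ is \emph{of kind $i$} if both elements end in $s_i$ and $\ell(u)\le\ell(w)$.

Let $\xi,\xi'$ be any two chambers at infinity and put
$$H(p,z)=\big(h_\xi(p,z),\,w_0h_{\xi'}(p,z)\big).$$
A charted alcove has \emph{directions} $(u,w)$ if its $\xi$-direction is $u$ and its $\xi'$-direction is $w_0w$.

The difficulty is that both chambers may impose a condition on the same continuation. We arrange our galleries so that this never happens outside the link of one vertex. That link is treated separately in Lemma~\ref{turn}.

\subsection*{Following a folding}

\begin{lemma}\label{follow}
Let $u_0,\dots,u_n$ be the directions of an LS-folding of $e_0,\dots,e_n$. Let a charted alcove on $e_j$ have directions $(u_j,w)$, and let $k\ge j$. Assume that $w=w_0$, or that $(u_j,w)$ is of kind $i$ and $\gamma_t\neq\alpha_i$ for $j<t\le k$. Then the alcove can be continued along $e_j,\dots,e_k$ with directions $(u_t,w)$. In the second case all these pairs are of kind $i$.
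\end{lemma}

\begin{proof}
In the second case, a fold deletes the first or the last letter of the current direction. Deleting the last letter would require $\gamma_t=\alpha_i$.So the kind is preserved.

In both cases $u_{t-1}\gamma_t<0$ implies $w\gamma_t<0$. Thus at each step the folding rule leaves one of the two directions unchanged for all continuations. We choose the continuation to suit the other direction.
\end{proof}

A \emph{start} is a charted alcove on $-\fa$. We write $d$ for the alcove itself and $p$ for the image of $0$. Its directions depend only on $d$, $\xi_p$ and $\xi'_p$. We say that $(\mu,\nu)$ is \emph{reached at $\lambda$} if some chart extending the start sends $\lambda$ to a point $z$ with $H(p,z)=(\mu,\nu)$.

Suppose that the start has directions $(u,w)$ and that we wish to reach $(\mu,\nu)$ at $\lambda$, where $\mu\in A^{\le u}(\lambda)$. Let $\kappa$ and $\lambda-\kappa$ be special vertices in $\Cf$. By Theorems~\ref{BJKthm} and~\ref{LPthm}, $\mu$ is the endpoint of an LS-folding from $u$ of a gallery through $\kappa-\fa$.

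If we can follow this folding as far as $\kappa-\fa$ with second direction $w$, then translation by $\kappa$ gives a new start, with directions $(u^*,w)$ say. It remains to reach a pair $(\mu^*,\nu-w\kappa)$ at $\lambda-\kappa$ from the new start. The same two theorems, applied to the rest of the folding, show that $\mu^*\in A^{\le u^*}(\lambda-\kappa)$. We call this reduction \emph{advancing by $\kappa$}.

We also note the following. If the alcove $e_j$ contains $0$, then the folds up to $j$ are linear reflections. So the endpoint of the folding lies in $A^{\le u_j}(\lambda)$.

\begin{lemma}\label{leg}
Let the directions $(u,w)$ of a start be of kind $i$. If $\lambda\in\N\omega_i$ and $\mu\in A^{\le u}(\lambda)$, then $(\mu,w\lambda)$ is reached at $\lambda$.
\end{lemma}

\begin{proof}
Let $j\ne i$. Since $u\alpha_j>0$, we can continue across the wall $\alpha_j^\vee=0$ without changing either direction. Composing the chart with $s_j$ gives a start with directions $(us_j,ws_j)$. This pair is of kind $j$ unless $ws_j=w_0$. By Lemma~\ref{follow} we can advance by $\lambda$ from the new start.

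The two starts share their edge in direction $-\omega_i$. For either one, the possible images of $\lambda$ are the ends of the geodesics of length $|\lambda|$ which prolong this edge beyond $p$.
\end{proof}

\subsection*{Folding twice at one vertex}

\begin{lemma}\label{turn}
Let the directions $(u,w)$ of a start be of kind $1$, with $\ell(w)\le m-2$. Let $v\le us_1$. Then there is a chamber $\eta$ at infinity such that $\eta_p$ is opposite $d$ and
$$\delta(\xi,\eta)=\delta(\xi_p,\eta_p)=w_0v,\qquad\delta(\xi',\eta)=\delta(\xi'_p,\eta_p)=ws_2 .$$
In particular, by \eqref{flat}, the pair $(v\lambda,ws_2\lambda)$ is reached at $\lambda$.
\end{lemma}

\begin{proof}
The link of $p$ is a bipartite graph of diameter $m$ and girth $2m$, with all degrees at least three. Its edges are the alcoves at $p$. All walks below are non-backtracking, cyclically so if they are closed. Walks of length at most $m$ are geodesics.

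Put $k=\ell(u)$ and $l=m-\ell(w)$. Since $u\alpha_1<0$ and $w\alpha_2>0$, the minimal galleries from $d$ to $\xi_p$ and to $\xi'_p$ leave $d$ through different vertices. So there is a walk $x_{-k},\dots,x_{l+1}$, of length $k+l+1\le m+1$, with
$$\xi_p=x_{-k}x_{-k+1},\qquad d=x_0x_1,\qquad\xi'_p=x_lx_{l+1}.$$
In any extension of this walk, $x_t$ is an $s_1$-panel if $t\equiv m\pmod 2$, and an $s_2$-panel otherwise. We distinguish two cases.
\begin{enumerate}
\item[(a)] $v$ ends in $s_2$, or $k=1$. Put $v_1=v$.
\item[(b)] Otherwise put $v_1=vs_2$. Then $v_1$ ends in $s_2$ and $v_1\le us_1$.
\end{enumerate}
Let $j=k-\ell(v_1)$, so that $1\le j\le3$. If $j=2$, replace $x_{-k}$ by a third neighbor of $x_{-k+1}$. Put $L=2m+2\lceil j/2\rceil$ in case (a), and $L=2m+2\lceil j/2\rceil-2$ in case (b).

\emph{Claim: the walk extends to a closed walk $(x_t)_{t\in\Z/L}$ such that, in case \textup{(a)}, $x_{m+2}$ is opposite $x_0$.}

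For $L=2m$ take an apartment.

For $L=2m+2$, first extend the walk to a walk $y_0,\dots,y_{m+1}$. By thickness we can continue it with $y_{m+2}$ opposite $y_0$ and $y_{m+3}$ opposite $y_1$. The geodesic from $y_{m+3}$ to $y_0$ has length $m-1$ and avoids $y_{m+2}$ and $y_1$, so it closes the walk. The vertices $x_{m+2}$ and $x_0$ are then joined by a walk of length $m$.

If $L=2m+4$, then $m=6$, $k=4$ and $l=2$. Continue the walk with a vertex $x_{-5}$ opposite $x_3$. Let $x_{-6}$ be the next vertex on the geodesic from $x_{-5}$ to $x_2$. It differs from $x_{-4}$, which is opposite $x_2$. It has distance $4$ from $x_2$ and distance $5$ from $x_3$, so its geodesic to $x_3$ passes through $x_2$. Continue with a vertex $x_{-7}$ off this geodesic, and then with a vertex $x_{-8}$ opposite $x_0$. Each choice excludes at most two neighbors. Now $x_{-7}$ is opposite $x_3$, and $x_{-8}$ is opposite $x_2$. So the geodesic of length $5$ from $x_{-8}$ to $x_3$ closes the walk. Since $x_{-8}=x_8$, the claim is proved.

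Follow the closed walk from the edge $\xi'_p$ in the direction of increasing indices, up to $x_{L-k+1}$. If $j=2$, append the edge $\xi_p$. This gives a walk with first edge $\xi'_p$, last edge $\xi_p$, and at least $L-k-l+1\ge m+1$ edges.

It lifts to a walk at infinity from $\xi'$ to $\xi$. Indeed, lift it edge by edge until $m$ edges remain. The chamber reached has its germ opposite $\xi_p$. Together with $\xi$ it spans an apartment through $p$, whose boundary contains a lift of the rest.

In case (a), let $\eta$ be the lift of $x_{m+1}x_{m+2}$. This edge is opposite $d$, since its vertices are opposite $x_1$ and $x_0$. Both in the link and at infinity, it is reached from $\xi'$ in $\ell(w)+1$ steps ending with $s_2$, and from $\xi$ in $m-\ell(v)$ steps ending with $s_1$. These are the required Weyl distances.

In case (b), take a third edge at $x_m$. It is opposite $d$. Lift it to a chamber $\eta'$ at the lift of $x_m$. Both in the link and at infinity, it is reached from $\xi'$ in $\ell(w)$ steps and from $\xi$ in $m-\ell(v_1)$ steps, each time ending with $s_1$. So the Weyl distances are $w$ and $w_0v_1$. By thickness there is a chamber $\eta$, $s_2$-adjacent to $\eta'$, whose germ differs from $\eta'_p$ and is opposite $d$. Right multiplication by $s_2$ increases the lengths of $w$ and $w_0v_1$. Hence $\eta$ is as required.
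\end{proof}

\begin{proof}[Proof of \ref{propC}]
Write $\lambda=x$. We show, for all $\xi,\xi'$ with opposite germs at $0$, that every $(\mu,\nu)\in A^{\le w}(\lambda)\times A^{\ge w}(\lambda)$ is a value of $H(0,\cdot)$ on $S(0,\lambda)$.

\emph{Step 1: moving one coordinate to the boundary.}
Let $w^{(t)}=s_is_js_i\cdots$ have $t$ letters, where $\{i,j\}=\{1,2\}$ is labeled so that $w=w^{(k)}$ for some $k$. The points $w^{(t)}\lambda$ are consecutive vertices of the polygon $\conv(W.\lambda)$, possibly with repetitions. The edge from $w^{(t-1)}\lambda$ to $w^{(t)}\lambda$ is parallel to a positive root $\beta_t$. The coordinates of $\beta_2,\dots,\beta_{m-1}$ in the basis $(\alpha_i,\alpha_j)$ are as follows:
$$
\begin{array}{ll}
m=3:&(1,1);\\
m=4:&(1,1),(1,2)\quad\text{or}\quad(2,1),(1,1);\\
m=6:&(1,1),(2,3),(1,2),(1,3)\quad\text{or}\quad(3,1),(2,1),(3,2),(1,1).
\end{array}
$$
In each case, either $\beta_{k+1},\dots,\beta_{m-1}$ all have first coordinate $1$, or $\beta_2,\dots,\beta_k$ all have second coordinate $1$. Symmetry exchanges these alternatives, so we assume the first.

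The polygon $\conv\{u\lambda:u\ge w\}$ is spanned by the boundary arc $w^{(k)}\lambda,\dots,w^{(m-1)}\lambda$ and its image under $s_j$. So the highest point $\nu_0$ of $(\nu+\R\alpha_j)\cap\conv(W.\lambda)$ lies on this arc. By our assumption on the coordinates, $\nu_0\in\lambda+Q$.

By Lemma~\ref{string}, applied to $\xi'$ and $w_0\nu_0$, it suffices to attain $(\mu,\nu_0)$ after replacing $\xi'$ by a suitable adjacent chamber. If the integer $t$ of that lemma is positive, the germ does not change. If $t=0$, thickness lets us choose the new germ opposite $\xi_0$.

We now replace $w$ by a suitable $w^{(k')}$ with $k\le k'<m$, and renumber so that $w$ ends in $s_1$. We are reduced to
$$\mu\in A^{\le w}(\lambda),\qquad\nu=w(\lambda-n\alpha_2),\qquad0\le n\le\lambda_2,$$
where $\ell(w)\le m-2$ unless $n=0$. The apartment spanned by $\xi$ and $\xi'$ contains a start at $0$ with directions $(w,w)$.

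\emph{Step 2: advancing.}
By Lemma~\ref{follow} we can advance by $(\lambda_2-n)\omega_2$. If $n=0$, Lemma~\ref{leg} finishes the proof. Otherwise, after renaming, we have a start with directions $(u,w)$ of kind $1$, and we must reach
$$(\mu,\,ws_2\lambda)\quad\text{at }\lambda,\qquad\text{where }\mu\in A^{\le u}(\lambda).$$

Suppose $\mu\notin A^{\le us_1}(\lambda)$. Then $\lambda_1>0$, and we can advance by $\omega_1$. Indeed, on the way to $\omega_1-\fa$ only the first wall belongs to $\alpha_1$. The folding has no fold there, by the assumption on $\mu$. Since $w\alpha_1<0$, this wall can be crossed without changing directions. Lemma~\ref{follow} applies to the remaining walls.

As $w\omega_1=ws_2\omega_1$, the new problem has the same form. Repeating this, we may assume $\mu\in A^{\le us_1}(\lambda)$.

\emph{Step 3: the end.}
Choose $v\le us_1$ of minimal length with $\mu\in A^{\le v}(\lambda)$. If $v=1$, we are done by Lemma~\ref{turn}.

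Suppose that $v$ ends in $s_2$. Then $\lambda_2>0$ by minimality. Take $\eta$ from Lemma~\ref{turn}. Charted on $\fa$, the alcove $\eta_p$ has directions $(v,ws_2)$, of kind $2$. It is opposite $d$.

If $\lambda_1>0$, put $\kappa=\lambda_1\omega_1+\omega_2$. Take an LS-folding from $v$, with endpoint $\mu$, of a gallery through $\fa$ and $\kappa-\fa$. By minimality of $v$ it has no fold before $\fa$. No wall of $\alpha_2$ separates $\fa$ from $\kappa-\fa$. So Lemma~\ref{follow} carries us from $\eta_p$ to a start of kind $2$ at $\kappa$, and Lemma~\ref{leg} completes the task.

If $\lambda_1=0$, chart $\eta_p$ on $s_1\fa$ instead. Its directions become $(vs_1,ws_2s_1)$. This pair is of kind $1$ unless $ws_2s_1=w_0$. Take an LS-folding from $vs_1$, with endpoint $\mu$, of a gallery through $s_1\fa$. No wall of $\alpha_1$ is crossed. A fold before $s_1\fa$ would give a direction $v'$ ending in $s_1$, with $\ell(v')\le\ell(v)$ and $\mu\in A^{\le v'}(\lambda)=A^{\le v's_1}(\lambda)$. This contradicts minimality. So Lemma~\ref{follow} leads from $\eta_p$ to a point $z$ with the required values. The segment $[p,z]$ prolongs the edge of $d$ in direction $-\omega_2$, so the pair is reached at $\lambda$.

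It remains to consider elements $v$ ending in $s_1$. Then $\ell(v)\le\ell(u)-2\le m-4$. So $m=6$, and either $v=s_1$, or $v=s_2s_1$ and $\ell(w)=4$.

If $v=s_1$, then $\mu=\lambda-t\alpha_1$ with $1\le t\le\lambda_1$. By Lemma~\ref{string} we may assume $\mu=s_1\lambda$, after changing $\xi$ but not its germ. Lemma~\ref{turn} applies.

Let $v=s_2s_1$. Then $\mu=\lambda-t\alpha_1-t'\alpha_2$ with $t\le\lambda_1$ and $t'\le\langle\lambda-t\alpha_1,\alpha_2^\vee\rangle$. Minimality gives $t,t'\ge1$. By Lemma~\ref{string} we may assume $\mu=s_2(\lambda-t\alpha_1)$, again without changing $\xi_p$. Note that $w_0=-1$ and $ws_2=w_0s_1$.

Choose $\xi''\in\mathcal P_1(\xi')$ such that the rays $[\bar p,\xi')$ and $[\bar p,\xi'')$ in the panel tree $T$ share exactly $t$ edges. Then $\xi''_p=\xi'_p$. Let $\eta$ be given by Lemma~\ref{turn} for the pair $(\xi,\xi'')$. The $s_1$-panels of $\eta$ and $\xi''$ are the two ends of a line through $p$. The parallel set of this line is $T\times\R$, and $\eta$ and $\xi''$ define the same end of $T$.

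Let $\eta'$ be the chamber $s_1$-adjacent to $\eta$ which defines the same end of $T$ as $\xi'$. Put $z=\eta'(p,\lambda)$. Inside $T\times\R$ we read off that $\eta'_p=\eta_p$, which is opposite $d$, and that $w_0h_{\xi'}(p,z)=ws_2\lambda$. We also see that $\eta$ and $\eta'$ have different germs at the point $q=\eta(p,t\omega_1)=\eta'(p,t\omega_1)$.

The point $q$ lies in an apartment with $\xi$ and $\eta$ at infinity, and $w_0vs_1>w_0v$. Hence $\delta(\xi,\eta')=\delta(\xi_q,\eta'_q)=w_0vs_1=w_0s_2$. Two applications of \eqref{flat} give
$$h_\xi(p,z)=v(t\omega_1)+s_2(\lambda-t\omega_1)=\mu .$$
This completes the proof.
\end{proof}

\section{An application}\label{secappl}

We first take up the setting of \cite[Section 4]{Hitz}. Let $G$ have an affine $BN$-pair and a split spherical $BN$-pair. Let $K$ be the stabilizer of $0$, and let $T$ act on $A$ by translations. Let $U$ and $U^{\mathrm{op}}$ be the unipotent groups belonging to $\partial(-\Cf)$ and $\partial\Cf$. The vertices of the type of $0$ are the cosets of $K$, the spheres around $0$ are the $K$-orbits, and the fibers of $\rho$ and $\rop$ are the orbits of $U$ and $U^{\mathrm{op}}$. Theorem~\ref{main} therefore takes the following form.

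\begin{thm}
Let $t,t',t''\in T$, and assume that $x=tK$ lies in $\Cf$. Then
$$KtK\cap Ut'K\cap U^{\mathrm{op}}t''K\ne\emptyset$$
if and only if $t'K\in A^{\le w}(x)$ and $t''K\in A^{\ge w}(x)$ for some $w\in W$.
\end{thm}

By Example~\ref{three}, a criterion for more retractions needs further hypotheses. Let $G$ now be a simple complex algebraic group with coroot system $R$, and let $B=TU$ and $B^-$ be opposite Borel subgroups. Put $F=\C((t))$ and $K=G(\C[[t]])$, and write $g\mapsto\bar g$ for reduction modulo $t$.

In the building of $G(F)$ we identify $t^\mu K$ with $\mu\in A$, so that $\rho^{-1}(\mu)=U(F)t^\mu K$. The link of $0$ is $G/B^-$. For $g\in K$ we have $\delta(-\fa,g\fa)=w_0v$ if and only if $\bar g\in BvB^-$. Let $\sigma_v\in H^{2\ell(v)}(G/B^-)$ be the class of the closure of the cell $BvB^-/B^-$.

\begin{thm}\label{generic}
For each $n$ there is a non-empty Zariski open set $O\subset G(\C)^n$ with the following property. Let $g_1,\dots,g_n\in K$ with $(\bar g_1,\dots,\bar g_n)\in O$. Let $x,\mu_1,\dots,\mu_n$ be cocharacters, with $x$ dominant. Then
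$$Kt^xK\cap\bigcap_{i=1}^n g_iU(F)t^{\mu_i}K\neq\emptyset$$
if and only if there are $w_1,\dots,w_n\in W$ with $\sigma_{w_1}\cdots\sigma_{w_n}\ne0$ and $\mu_i\in A^{\le w_i}(x)$ for all $i$.
\end{thm}

\begin{proof}
By Kleiman's theorem \cite{Kleiman} we can choose $O$ such that the following holds for all $v_1,\dots,v_n$. The cells $\bar g_iBv_iB^-/B^-$ intersect transversally. Their intersection is dense in the intersection of their closures. It is non-empty if and only if $\prod\sigma_{v_i}\ne0$.

Let $gt^x$ lie in the displayed intersection, with $g\in K$. Define $w_i$ by $\bar g\in\bar g_iBw_iB^-$. Then $\prod\sigma_{w_i}\ne0$. By Lemma~\ref{upper}, $\mu_i=\rho(g_i^{-1}gt^xK)$ lies in $A^{\le w_i}(x)$.

Conversely, let the $w_i$ be given. By Proposition~\ref{propA} and \eqref{bruhat} there are $k_i\in K$ with $\rho(k_it^xK)=\mu_i$ and $\bar k_i\in Bv_iB^-$ for some $v_i\le w_i$. The closure of the cell of $v_i$ contains the cell of $w_i$. So the sets $\bar g_iB\bar k_iB^-$ have a common point. Consider the morphism over $\C[[t]]$
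$$G\times(B\times B^-)^n\to G^n,\qquad\big(g,(b_i,b_i')_i\big)\mapsto\big(g^{-1}g_ib_ik_ib_i'\big)_i .$$
Its reduction maps some point to the identity. By transversality it is smooth at that point. Hensel's lemma yields $g\in K$, $b_i\in B(\C[[t]])$ and $b_i'\in B^-(\C[[t]])$ with $g=g_ib_ik_ib_i'$ for all $i$. The element $b_i'$ fixes $t^xK$, and $b_i$ preserves $\rho$. Hence $\rho(g_i^{-1}gt^xK)=\mu_i$ for all $i$.
\end{proof}

\end{document}
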